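\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\tgt}{\mathsf{tgt}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\proj}{\mathsf{proj}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\Pay}{\mathsf{Pay}}
\newcommand{\Tower}{\textsc{Tower}}
\newcommand{\inc}[1]{#1\mathord{+}\mathord{+}}
\newcommand{\dec}[1]{#1\mathord{-}\mathord{-}}

\title{Almost-Sure and Limit-Sure Multi-Energy Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

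\begin{abstract}
A multi-energy parity objective asks a controller to satisfy a parity condition while keeping $d$ counters non-negative forever. Abdulla, Ciobanu, Mayr, Sangnier and Sproston (2016) left open whether one can decide that such an objective has value $1$ in a Markov decision process (MDP), already for B\"uchi conditions. Mayr, Schewe, Totzke and Wojtczak (2017) solved the case $d=1$ and restated the question for several counters.

We answer it positively, for every dimension and every parity condition, and also for turn-based stochastic games. Both the limit-sure and the almost-sure winning configurations are upward-closed sets whose minimal elements can be computed, in elementary time when $d$ is fixed. When $d$ is part of the input, both problems are \Tower-complete. The lower bounds hold in MDPs, for limit-sure B\"uchi and for almost-sure co-B\"uchi conditions.

The starting point is an idea that Bordais, Guha and Raskin used for window mean-payoff: inside an end component, chance can be replaced by an adversary. We apply it to the counters that stay bounded, and treat the other counters by their drift.
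\end{abstract}

\section{Introduction}

MDPs and stochastic games describe a controller that acts in a random, and possibly hostile, environment. When the controller manages several resources, the edges carry vectors in $\Z^d$, and the \emph{energy} condition requires the initial credit plus the accumulated weight to remain non-negative in each coordinate. A parity condition expresses the functional part of the specification. The two basic qualitative questions are whether the conjunction can be met with probability $1$ (\emph{almost surely}), and whether it can be met with probability arbitrarily close to $1$ (\emph{limit surely}). The answers differ, for instance when the controller may charge a battery for as long as she likes before entering a random walk with positive drift.

For MDPs with several counters, Abdulla et al.~\cite{ACMSS16} proved that almost-sure B\"uchi and limit-sure reachability objectives are decidable, and they left the limit-sure B\"uchi problem open. Mayr et al.~\cite{MSTW17} solved the almost-sure and limit-sure parity problems for one counter, and pointed out that the case of several counters remained open. One difficulty is that a good strategy may have to run a small risk forever, so that the long-run behaviour of controlled random walks in $\N^d$ must be understood.

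We approach this through the method of Bordais, Guha and Raskin~\cite{BGR18} for window mean-payoff. A violation of a window constraint has a finite witness, and in an end component chance eventually produces any witness that an adversary could force. The value of the component is therefore that of a two-player game, and it remains to steer the MDP towards the best components. For energy objectives this principle fails as stated, since a counter with positive drift outgrows every fixed bad pattern. It does hold for the counters that stay bounded along the path. We use a two-player game for those counters, a linear program for the others, and show that the two solutions can be combined with a computable amount of credit.

\paragraph{Main contributions}
First, we characterize the states of an MDP that are almost-surely winning for some initial credit, and we give an elementary bound on the credit needed (Theorem~\ref{thm:mdp}).

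Second, we extend this to stochastic games (Theorem~\ref{thm:game}) and compute all their almost-surely winning configurations (Theorem~\ref{thm:as}).

Third, we reduce limit-sure winning to a sequence of almost-sure problems, and so compute all limit-surely winning configurations of a stochastic game (Theorem~\ref{thm:ls}). This settles the question of~\cite{ACMSS16,MSTW17}.

Finally, we prove that both problems are \Tower-complete, with hardness already for MDPs (Theorem~\ref{thm:hard} and Corollary~\ref{cor:complete}).

\paragraph{Related Works}
Without probabilities, multi-energy parity games are decidable~\cite{AMSS13,CRR14}, and \textsc{2ExpTime}-complete for a given credit~\cite{CJLS17}. Almost-sure winning in stochastic games with one counter is solved in~\cite{MSTW21}. Work on several counters with probabilities includes zero-reachability without a controller~\cite{BKKNK14} and asymptotic bounds on termination time~\cite{BCKNV19,Ajd25}. The classification of end components by games also appears in~\cite{BDOR20}.

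Several of our tools come from earlier work. The game in Lemma~\ref{lem:cert} is a variant of the reduction for almost-sure energy B\"uchi objectives in~\cite{CD11}. Supermartingales obtained by linear programming are used for counter MDPs in~\cite{BCKNV19}. Alternating a risky strategy with a safe one, and trading a unit of energy for an accepting visit, are ideas of~\cite{MSTW17} in dimension one. The induction on the choices of the adversary follows~\cite{CDHR10,GK23}, and the induction on counters follows~\cite{Rac78,BJK10}. The lower bound uses complementary counters as in~\cite{Lip76}, loops whose completeness is checked by a global count as in~\cite{CLLLM19}, and long runs of heads as in~\cite{Fre81}.

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} fixes the definitions. Sections~\ref{sec:mdp} and~\ref{sec:games} treat almost-sure winning in MDPs and in games. Section~\ref{sec:ls} treats limit-sure winning, and Section~\ref{sec:hard} gives the lower bounds. Section~\ref{sec:concl} summarizes the results. A lemma on lattices is proved in the appendix.

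\section{Preliminaries}\label{sec:prelim}

\subsection{Weighted Stochastic Games and Markov Decision Processes}

A \emph{stochastic game} $G$ of dimension $d\ge1$ has a finite set $S=S_1\uplus S_2$ of states, owned by Player~1 (she) and Player~2 (he), and a finite set of actions. Each action $a$ has a source state $\src(a)$, a priority in $\N$, and its own non-empty finite set $E(a)$ of edges. Each edge $e$ has a target state $\tgt(e)$, a weight $w(e)\in\Z^d$ and a rational probability $\PP(e)>0$, with $\sum_{e\in E(a)}\PP(e)=1$. Every state is the source of an action. The game is an \emph{MDP} if $S_2=\emptyset$, and a \emph{two-player game} if every action has one edge.

In each step, the owner of the current state chooses an action and one of its edges is drawn. This produces a \emph{path} $e_1e_2\ldots$, with actions $a_1,a_2,\ldots$ and states $s_0,s_1,\ldots$. A \emph{strategy} maps finite paths to actions. Strategies $\sigma$ and $\tau$ of the two players induce a measure $\Pr_s^{\sigma,\tau}$ on the paths from $s$. In MDPs we also use randomized strategies. This is harmless: such a strategy is a mixture of deterministic ones, one of which does at least as well.

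An \emph{end component} of a finite or countable MDP is a finite non-empty set $C$ of actions whose edges form a strongly connected graph. We write $\St(C)$ for the vertices of this graph. Choosing uniformly among the actions of $C$ yields an irreducible Markov chain on $\St(C)$.

\subsection{Further Notations}

We write $[d]=\{1,\ldots,d\}$, $\|\cdot\|$ for the maximum norm, $x|_I$ for the restriction of $x$ to $I\subseteq[d]$, $\one$ for an all-ones vector and $\one_i$ for the $i$-th unit vector. The size $|G|$ is the length of the binary encoding of $G$, and $W=\max(1,\max_e\|w(e)\|)$.

Let $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. A quantity is \emph{elementary} if it is at most $\exp_c(|G|)$ for an absolute constant $c$, which in particular does not depend on $d$. The class \Tower{} consists of the problems decidable in time $\exp_{f(n)}(1)$ for an elementary function $f$ of the input size. Hardness is under elementary reductions~\cite{Sch16}.

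\subsection{Decision Problems}

Given a credit $x\in\Z^d$, the \emph{levels} of a path are $x_n=x+w(e_1)+\dots+w(e_n)$. The path belongs to $\Win(x)$ if $x_n\ge0$ for all $n\ge0$ and the least priority occurring infinitely often is even. Let
\[
\val(s,x)=\sup_\sigma\inf_\tau\ {\Pr}_s^{\sigma,\tau}(\Win(x)).
\]
A \emph{configuration} $(s,x)\in S\times\N^d$ is
\begin{itemize}
\item \emph{almost-surely winning} if some $\sigma$ satisfies $\Pr_s^{\sigma,\tau}(\Win(x))=1$ for all $\tau$;
\item \emph{limit-surely winning} if $\val(s,x)=1$.
\end{itemize}
The almost-sure and limit-sure problems ask for these properties, given $G$ and $(s,x)$. B\"uchi conditions use the priorities $\{0,1\}$, and co-B\"uchi conditions use $\{1,2\}$. We denote by $Z(G)$ the set of states that are almost-surely winning for some credit.

Write $(s,x)\le(s',x')$ if $s=s'$ and $x\le x'$. Both winning sets are upward closed, so they have finitely many minimal elements by Dickson's lemma. Every finite path consistent with $\sigma$ has positive probability against some $\tau$. Hence \emph{an almost-surely winning strategy only ever visits almost-surely winning configurations}, a fact that we use throughout.

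We rely on two published results. The first is stated in a weaker form than in the original, which gives an explicit exponential bound.

\begin{proposition}[\cite{CRR14}]\label{prop:crr}
If Player~1 wins a two-player multi-energy parity game from a state for some credit, then she wins from that state, for some credit, with a finite-memory strategy that has an elementary number of memory states.
\end{proposition}

\begin{proposition}[\cite{GH10}]\label{prop:gh}
In a finite stochastic game with a prefix-independent Borel objective, Player~1 has optimal strategies. In particular, she wins almost surely from every state of value $1$.
\end{proposition}

\subsection{A First Result on Drifts}

A \emph{flow} on an end component $C$ is a probability distribution $f$ on $C$ such that, for all $s\in\St(C)$,
\[
\sum_{a:\,\src(a)=s}f(a)=\sum_{a}f(a)\sum_{e\in E(a):\,\tgt(e)=s}\PP(e).
\]
Its \emph{drift} is $\mu(f)=\sum_a f(a)\sum_{e\in E(a)}\PP(e)w(e)$. For $J\subseteq[d]$, we call $C$ \emph{$J$-positive} if some flow has $\mu(f)_j>0$ for all $j\in J$.

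Such a flow can be given full support by mixing in a little of the stationary flow of the uniform strategy. Let $\sigma_f$ then choose actions in proportion to $f$. It induces an irreducible chain in which the actions have frequencies $f$. Almost surely, all actions of $C$ occur infinitely often and the levels in $J$ tend to $+\infty$.

\begin{lemma}\label{lem:dual}
If $C$ is not $J$-positive, there are a probability vector $\lambda\in\R^d$ supported in $J$ and a function $h:\St(C)\to\R$ such that
\[
\sum_{e\in E(a)}\PP(e)\big(\lambda\cdot w(e)+h(\tgt(e))\big)\le h(\src(a))\qquad\text{for all }a\in C.
\]
Thus $\lambda\cdot x_n+h(s_n)$ is a supermartingale as long as only actions of $C$ are played.
\end{lemma}

\begin{proof}
The vectors $\mu(f)|_J$ form a non-empty convex set that misses the open positive orthant. Separation gives $\lambda$ with $\lambda\cdot\mu(f)\le0$ for all flows $f$. The dual of the linear program $\max_f\lambda\cdot\mu(f)$ minimizes a number $g$ subject to the displayed inequalities with $g$ added on the right. Its optimum satisfies $g\le0$.
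\end{proof}

\section{Almost-Sure Winning in Markov Decision Processes}\label{sec:mdp}

In this section $\Gamma$ is an MDP, and the initial credit is not prescribed.

\begin{theorem}\label{thm:mdp}
The set $Z(\Gamma)$ is computable in elementary time. There is an elementary $N$ such that $(s,N\one)$ is almost-surely winning for all $s\in Z(\Gamma)$.
\end{theorem}

The proof needs some preparation. We describe the components in which winning paths end, and then show that small components suffice.

\subsection{Where Winning Paths End}

For $I\subseteq[d]$, let $\Gamma\times\Z^I$ be the countable MDP that records the levels in $I$. It has states $(s,y)$ and actions $(a,y)$ for $y\in\Z^I$. An edge $e$ of $(a,y)$ leads to $(\tgt(e),y+w(e)|_I)$. Probabilities, weights and priorities are inherited.

An \emph{$I$-cell} is an end component $C$ of $\Gamma\times\Z^I$; recall that end components are finite. Its \emph{projection} $\proj(C)=\{a\mid(a,y)\in C\}$ is an end component of $\Gamma$. Its \emph{norm} $\|C\|$ is the largest $\|y\|$ occurring in it. A translate $C+u$ of a cell is a cell, and so is the union of two cells that share a state. An $I$-cell is \emph{good} if its least priority is even and it is $([d]\setminus I)$-positive.

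For example, take one state and three actions of priority $0$. Action $a$ has weight $(1,-1,1)$ or $(-1,1,1)$, with probability $1/2$ each. Actions $b$ and $b'$ have weights $(1,-1,-k)$ and $(-1,1,-k)$. Suppose that the first two levels sum to $n\ge2$. Playing $a$ when both are positive, and $b$ or $b'$ otherwise, defines a $\{1,2\}$-cell. In these two coordinates it is safe against every sequence of outcomes. Each $b$ or $b'$ is followed on average by $n-1$ occurrences of $a$, so the cell is good exactly when $n>k+1$. The drift of one counter thus depends on the room available to the others.

\begin{lemma}\label{lem:limit}
Under any strategy, almost every path of $\Win(x)$ has the following property. If $I$ is the set of coordinates in which its levels are bounded, then the pairs $(a_{n+1},x_n|_I)$ that occur infinitely often form a good $I$-cell.
\end{lemma}

\begin{proof}
Almost surely, for every $I$, each action of $\Gamma\times\Z^I$ that is played infinitely often has all its edges drawn infinitely often. The pairs in question therefore form an $I$-cell, and its least priority is even.

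Now fix $I$, an $I$-cell $C$ that is not $([d]\setminus I)$-positive, and a finite path whose lift to $\Gamma\times\Z^I$ ends in $\St(C)$. There are countably many such choices. Take $\lambda$ and $h$ from Lemma~\ref{lem:dual}. After the fixed path, consider $\lambda\cdot x_n+h(s_n,x_n|_I)$, stopped when an action outside $C$ is chosen or a level is negative. This is a supermartingale that is bounded from below, so it converges almost surely. If it converges without being stopped, then $\lambda\cdot x_n$ is bounded and $x_n\ge0$. Some coordinate outside $I$ is then bounded. Hence the winning paths that end in $C$ and have exactly $I$ as their set of bounded coordinates form a null set.
\end{proof}

\subsection{Chance as an Adversary}

Suppose that some actions of an MDP are \emph{marked}. A \emph{certificate} is a finite graph whose nodes $v$ carry an action $a_v$ and a non-negative integer vector $c_v$, such that:
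\begin{itemize}
\item the arcs leaving $v$ are one arc $v\to v_e$ for each $e\in E(a_v)$, with $\src(a_{v_e})=\tgt(e)$ and $c_{v_e}\le c_v+w(e)$;
\item every node can reach a node with a marked action.
\end{itemize}
It \emph{covers} the states $\src(a_v)$. Following it from $v$ with credit $c_v$ keeps all levels non-negative, and almost surely leads to a marked action. The definition does not involve the values of the probabilities.

\begin{lemma}\label{lem:cert}
A state that is covered by a certificate is covered by one whose number of nodes and vector entries are elementary.
\end{lemma}

\begin{proof}
Consider the following two-player game of polynomial size. In a round that starts in $s$, Player~1 chooses an action $a$ at $s$ and proposes an edge $e\in E(a)$. Player~2 then chooses the edge $e'\in E(a)$ that is taken. The round is accepting if $a$ is marked or $e'\ne e$. Player~1 must keep the levels non-negative and see infinitely many accepting rounds.

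Given a certificate, she wins by following it and, at each unmarked node, proposing an arc that decreases the distance to a marked node. Take a winning strategy as in Proposition~\ref{prop:crr}. As new nodes, use the pairs of a state and a memory state that are reachable at the start of a round, each labelled by the chosen action. Every node can reach a marked one, as otherwise Player~2 would win by accepting all proposals. No cycle has negative weight in any coordinate, as otherwise he would win by repeating it.

Let $c_v(i)$ be the largest loss in coordinate $i$ along a possibly empty path from $v$. This is at most $W$ times the number of nodes, and $c_v\ge c_{v_e}-w(e)$.
\end{proof}

\begin{lemma}\label{lem:cell}
The projection $D$ of an $I$-cell is also the projection of an $I$-cell of elementary norm.
\end{lemma}

\begin{proof}
Assume $I\neq\emptyset$, and let $C$ be the given cell. Fix $a\in D$. Regard $D$ as an MDP with weights $(w|_I,-w|_I)$ in which only $a$ is marked. Choose $a$ at one state of $C$ where $C$ allows it. At every other state, choose an action of $C$ with an edge that leads closer to that state. Give $(s,y)$ the vector $(\|C\|\one+y,\|C\|\one-y)$. This is a certificate.

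Replace it by a small one using Lemma~\ref{lem:cert}, and take a bottom strongly connected component. It contains a marked node. The entries of each weight sum to $0$, so the sum of the entries of $c_v$ does not increase along arcs. This sum is thus constant in the component, which forces $c_{v_e}=c_v+w(e)$ there. The pairs formed by $a_v$ and the first half of $c_v$ therefore form an $I$-cell $C_a$ of elementary norm, with $a\in\proj(C_a)\subseteq D$.

We glue these cells together, starting from any one of them. Suppose that the current cell $C'$ has $\proj(C')\ne D$. Since $D$ is strongly connected, some $a\in D\setminus\proj(C')$ has its source in $\St(\proj(C'))$. Add a translate of $C_a$ that shares a state with $C'$. This increases the norm by at most $2\|C_a\|$, and it happens at most $|D|$ times.
\end{proof}

\subsection{Preserving the Drift}

The cell given by Lemma~\ref{lem:cell} may have lost the positive drift. We recover it by making more room. Let $C_0$ be an $I$-cell with projection $D$ that contains a state $(p,0)$. Define
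\[
\Delta=\{y-y'\mid (q,y),(q,y')\in\St(C_0)\text{ for some }q\},\qquad
C_m=\bigcup_{u\in\Delta_m}(C_0+u),
\]
where $\Delta_m$ is the set of sums of $m$ elements of $\Delta$. Note that $0\in\Delta=-\Delta$.

\begin{lemma}\label{lem:thick}
For $g\in\Delta$, the cells $C_0+u$ and $C_0+u+g$ share a state. The set $C_m$ is an $I$-cell with projection $D$ and norm at most $(2m+1)\|C_0\|$. Every path of length at most $m$ from $(p,0)$ whose actions project into $D$ uses only actions of $C_m$.
\end{lemma}

\begin{proof}
If $g=y-y'$ as in the definition, the shared state is $(q,y+u)$. The second claim follows.

For the third, suppose that after $t$ steps the path is in $(q,y+u)$, with $(q,y)\in\St(C_0)$ and $u\in\Delta_t$. Let $a\in D$ be the next action, and pick $(a,y')\in C_0$. Then $u'=u+y-y'\in\Delta_{t+1}$, and $(a,y+u)$ belongs to $C_0+u'$. The next state is thus in $\St(C_0+u')$, and we conclude by induction.
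\end{proof}

\begin{lemma}\label{lem:good}
The projection $D$ of a good $I$-cell is also the projection of a good $I$-cell of elementary norm.
\end{lemma}

\begin{proof}
Let $J=[d]\setminus I$. By Lemma~\ref{lem:cell} and a translation, there is an $I$-cell $C_0$ of elementary norm with projection $D$ and a state $c_0=(p,0)$. It suffices to show that $C_m$ is $J$-positive for an elementary $m$. We may assume $J\neq\emptyset$.

Take a flow of full support on the given good cell with positive drift in $J$. Its drift in $I$ is $0$, because the weight of an edge in $I$ is the difference between the vectors stored at its ends. Projecting gives a flow of full support on $D$ with the same drift. After scaling, it solves the linear system formed by the conservation equations and
\[
f\ge\one,\qquad\mu(f)|_I=0,\qquad\mu(f)|_J\ge\one .
\]
This system has a solution of polynomial bit size. Normalizing it gives a flow $f$ on $D$ whose drift $\mu$ satisfies $\mu|_I=0$ and $\mu|_J\ge\gamma\one$, with $1/\gamma$ elementary.

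Play $\sigma_f$ from $p$, and let $X_T$ be the total weight of the first $T$ edges. There is an elementary integer $\kappa\ge1$ with the following properties.
\begin{enumerate}
\item[(a)] $\E\|X_T-T\mu\|\le\kappa\sqrt T$ for all $T\ge1$. Indeed, the Poisson equation $g(s)=\E[w(e_1)-\mu+g(s_1)\mid s_0=s]$ of this irreducible chain has a solution of polynomial bit size. Then $X_T-T\mu+g(s_T)$ is a martingale with elementary increments, and (a) follows from their orthogonality.
\item[(b)] The uniform strategy on $C_0$ leads from any state to any other in expected time at most $\kappa$. Indeed, with $n$ states and least transition probability $\rho$, this time is at most $n\rho^{-n}$.
\item[(c)] Every $u$ in the group generated by $\Delta$ lies in $\Delta_k$ for some $k\le\kappa(1+\|u\|)$. This is Lemma~\ref{lem:lattice} in the appendix.
\end{enumerate}

Given $T\geq1$, put $m=\kappa(1+TW+\|C_0\|)\ge T$. Suppose that $C_m$ is not $J$-positive, and take $\lambda$ and $h$ from Lemma~\ref{lem:dual}. By (b) and optional stopping, $h$ varies by at most $W\kappa$ on each translate $C_0+u$ with $u\in\Delta_m$.

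By Lemma~\ref{lem:thick}, the first $T$ steps of $\sigma_f$ stay in $C_m$. They end in the state $c_T=(s_T,X_T|_I)$ of some $C_0+u$, where $u\in\Delta_m$ and $\|u\|\le\|X_T|_I\|+\|C_0\|$. By (c), $u$ is a sum of $k\le\kappa(1+\|u\|)\le m$ elements of $\Delta$. The partial sums give $k+1$ translates inside $C_m$ that link $c_0$ to $c_T$, with consecutive ones sharing a state. Hence
\[
h(c_0)-h(c_T)\le W\kappa(k+1)\le\kappa'(1+\|X_T|_I\|),
\]
where $\kappa'=W\kappa^2(2+\|C_0\|)$ does not depend on $T$. The supermartingale property and (a) now give
\[
\gamma T-\kappa\sqrt T\ \le\ \E[\lambda\cdot X_T]\ \le\ \E[h(c_0)-h(c_T)]\ \le\ \kappa'(1+\kappa\sqrt T).
\]
This is false once $T>(3\kappa\kappa'/\gamma)^2$. For the least such $T$, the number $m$ is elementary and $C_m$ is $J$-positive.
\end{proof}

\subsection{Algorithm}

In a good cell, the counters outside $I$ may still run out. To win almost surely, Player~1 needs a safe way to refill them. Let $\Gamma^-$ be $\Gamma$ with additional actions called \emph{drops}: for each state and each $j\in[d]$, a self-loop of weight $-\one_j$ and arbitrary priority.

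A state $p$ is an \emph{anchor} if there are $I\subseteq[d]$, a good $I$-cell $C$ of $\Gamma$ and a $[d]$-cell $B$ of $\Gamma^-$ such that
\[
p\in\St(\proj(C)),\qquad\proj(C)\subseteq\proj(B),\qquad\proj(B)\text{ contains a drop for every }j\notin I.
\]
These conditions only concern the projections. By Lemmas~\ref{lem:cell} and~\ref{lem:good}, both cells can be taken of elementary norm. The anchors can thus be found in elementary time by enumeration and linear programming.

\begin{lemma}\label{lem:anchor}
There is an elementary $R$ such that $(p,R\one)$ is almost-surely winning for every anchor $p$.
\end{lemma}

\begin{proof}
Take $B$ and $C$ of elementary norm, translated so that each contains the state $(p,0)$. Let $J=[d]\setminus I$. Enlarge $B$ by Lemma~\ref{lem:thick} with $m=|\St(C)|$. Every state $(q,y)$ of $C$ is reached from $(p,0)$ in at most $m$ steps with actions of $\proj(C)\subseteq\proj(B)$. It therefore extends to a state $(q,(y,y'))$ of $B$, with $y'\in\Z^J$. Let $R\ge\|B\|$, and let $f$ be a flow of full support on $C$ with positive drift in $J$. Player~1 alternates between two phases, using a number $K\ge R+W$ fixed below.

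In a \emph{safe phase}, she maintains a state $(q,z)$ of $B$ such that the level is at least $R\one+z$, which is non-negative. Initially this state is $(p,0)$. She chooses actions of $B$ uniformly, and applies the drops to $z$ only. Each drop for $j$ thus increases by one the excess of level $j$ over $R+z_j$, and the other actions preserve the excess. Almost surely she eventually is in $(p,0)$ with excess at least $K$ in every coordinate of $J$. The phase ends there.

In a \emph{risky phase}, she plays $\sigma_f$ in $C$ from $(p,0)$, until some level in $J$ falls below $2R+W$. In a state $(q,y)$ of $C$, the levels in $I$ are at least $R\one+y\ge0$. If the phase ends there, the levels in $J$ are still at least $2R$. A safe phase can then start from $(q,(y,y'))$.

No level is ever negative. Under $\sigma_f$ the levels in $J$ tend to $+\infty$ almost surely. So, for $K$ large enough, each risky phase lasts forever with probability at least $1/2$. Almost surely one of them does, and the priorities seen infinitely often are those of $C$.
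\end{proof}

With these lemmas in hand, we turn to the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:mdp}]
Add a marked self-loop of weight $0$ at every anchor of $\Gamma$. We show that $s\in Z(\Gamma)$ if and only if a certificate of this MDP covers $s$. By Lemma~\ref{lem:cert}, the latter can be checked in elementary time.

(1) Suppose that $s$ is covered, by a node $v$ of a certificate as in Lemma~\ref{lem:cert}. With the elementary credit $c_v+R\one$, Player~1 follows the certificate and almost surely reaches an anchor with level at least $R\one$. She then wins by Lemma~\ref{lem:anchor}.

(2) For the converse, let $X$ be the set of almost-surely winning configurations of $\Gamma$, and let $M$ bound the entries of its minimal elements. Call an action \emph{safe} at a configuration of $X$ if all its edges lead to $X$, and call a path safe if all its actions are. A safe path remains safe when the credit is increased.

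We claim that every minimal element has a safe path to an anchor. For minimal elements $c,c'$, write $c\leadsto c'$ if a safe path leads from $c$ to a configuration $\ge c'$. This is a preorder on a finite set, so it suffices to prove the claim for an element $c$ of a bottom equivalence class $\mathcal B$.

Fix an almost-surely winning strategy from $c$. By Lemma~\ref{lem:limit}, some path consistent with it ends in a good $I$-cell $C$ and is unbounded in all coordinates outside $I$. This path is safe. Take a prefix $\pi$ that uses every action of $\proj(C)$ and on which every level outside $I$ exceeds $M$ at some point.

Consider $\pi$ together with one path witnessing $c'\leadsto c''$ for each pair $c',c''\in\mathcal B$. Let $B_0$ be the set of pairs $(a,x)$ played on these paths. Let $Y$ consist of $\mathcal B$ and all sources and successors of these pairs. Each $y\in Y$ is reached from $\mathcal B$ by a safe path. Hence $y\in X$, and all minimal elements below $y$ lie in $\mathcal B$. Extend $B_0$ to a set $B$ by adding a sequence of drops from each $y\in Y$ to each minimal element below it.

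In the graph of $B$, every vertex is reachable from $\mathcal B$ and can reach $\mathcal B$, and the elements of $\mathcal B$ can reach each other. So $B$ is a $[d]$-cell of $\Gamma^-$. By the choice of $\pi$, its projection contains $\proj(C)$ and a drop for every $j\notin I$. The states of $\proj(C)$ are therefore anchors. As $\pi$ visits them, the claim holds.

Finally, for each minimal element, turn its safe path to an anchor into a chain of nodes labelled by the actions and levels on that path. End the chain with the marked loop. An edge that leaves the path leads to $X$; direct its arc to the first node of the chain of a minimal element below its endpoint. This is a certificate that covers $Z(\Gamma)$.
\end{proof}

\section{Almost-Sure Winning in Stochastic Games}\label{sec:games}

We now add Player~2, and then prescribe the credit. For use in Section~\ref{sec:ls}, we keep track of one more property. An almost-surely winning strategy is \emph{tight} if for every $\varepsilon>0$ there is $K$ such that, against every $\tau$,
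\[
\Pr(\text{some prefix contains $K$ actions of priority $1$ and none of priority $0$})\le\varepsilon .
\]
As $K$ grows, these events decrease to a set of losing paths. In an MDP, every almost-surely winning strategy is therefore tight. In a game, the point is that $K$ does not depend on $\tau$.

\subsection{Unknown Initial Credit}

\begin{theorem}\label{thm:game}
For a stochastic game $G$, the set $Z(G)$ is computable in elementary time. There is an elementary $N$ such that Player~1 has a tight strategy from $(s,N\one)$ for all $s\in Z(G)$.
\end{theorem}

\begin{proof}
Let $Z^*(G)$ be the intersection of the sets $Z(\Gamma)$ over all MDPs $\Gamma$ obtained by keeping one action at each state of Player~2. Clearly $Z(G)\subseteq Z^*(G)$. Let $N_0$ be a bound from Theorem~\ref{thm:mdp} for all these MDPs, and let $k$ be the number of actions of Player~2 minus $|S_2|$. We show by induction on $k$ that every $q\in Z^*(G)$ has a tight strategy with credit $2^kN_0\one$. This gives $Z(G)=Z^*(G)$ and proves the theorem.

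The case $k=0$ is Theorem~\ref{thm:mdp}. Otherwise, split the actions of some $s\in S_2$ into two non-empty sets. This gives games $G_0$ and $G_1$ with $Z^*(G)=Z^*(G_0)\cap Z^*(G_1)$. If $s\notin Z^*(G_i)$ for some $i$, the tight strategy from $q$ in $G_i$ never visits $s$, so it also works in $G$.

Otherwise, take tight strategies $\sigma_0$ from $q$ in $G_0$ and $\sigma_1$ from $s$ in $G_1$, each with credit $2^{k-1}N_0\one$. Cut a path of $G$ at its visits to $s$. The initial piece and the pieces that start with an action of $G_0$ form \emph{thread} $0$, and the other pieces form thread $1$. Player~1 applies $\sigma_i$ to thread $i$. Each thread loses at most $2^{k-1}N_0$ in each coordinate, so the levels stay non-negative.

Fix $\tau$, and draw the edges of the two threads using two independent sequences of random numbers. Once the sequence of thread $1-i$ is fixed, the choices of $\tau$ in thread $i$ depend only on the history of that thread. They define a strategy in $G_i$, which we complete arbitrarily where the thread is never resumed. Thread $i$ is then a finite or infinite prefix of the outcome of $\sigma_i$ against this strategy.

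Almost surely, each infinite thread thus satisfies the parity condition, and hence so does the whole path. Moreover, if a prefix has $2K$ actions of priority $1$ and none of priority $0$, then one thread has a prefix with $K$ actions of priority $1$ and none of priority $0$. Tightness follows.
\end{proof}

\subsection{Given Initial Credit}

\begin{theorem}\label{thm:as}
The minimal almost-surely winning configurations of a stochastic game $G$ can be computed in time $\exp_{O(d)}(|G|)$. Player~1 has a tight strategy from each of them.
\end{theorem}

\begin{proof}
For $T\subseteq[d]$, let $X_T$ be the set of pairs $(s,x|_T)$ with $(s,x)$ almost-surely winning. By induction on $k=|T|$, we give a membership test for $X_T$ and a number $b_k\ge1$ such that:
\begin{quote}
$(*)$ for every $(s,y)\in X_T$, Player~1 has a tight strategy from some $(s,x)$ with $x|_T\le y$ and $\|x\|\le b_k$.
\end{quote}
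The case $k=0$ is Theorem~\ref{thm:game}. Let $k\ge1$ and $b=b_{k-1}$.

Suppose first that $y\in\N^T$ has an entry $y_i\ge b$. By induction, $(s,y)\in X_T$ if and only if $(s,y|_{T\setminus\{i\}})\in X_{T\setminus\{i\}}$, and in that case $(*)$ holds with $\|x\|\le b$.

For the remaining vectors, build a game $G_T$ on $S\times\{0,\ldots,b-1\}^T$ that stores the levels in $T$ in its states and sets the weights in $T$ to $0$. It also has two sinks $\top$ and $\bot$, with loops of weight $0$ and priorities $2$ and $3$ respectively. An edge that would lead to a pair $(s',y')$ outside the box keeps its weight and is redirected. It leads to $\top$ if $y'\ge0$ and $(s',y')\in X_T$, which the previous paragraph lets us test, and to $\bot$ otherwise.

If $(s,y)\in X_T$ is in the box, the same strategy shows that $(s,y)\in Z(G_T)$. Conversely, let $(s,y)\in Z(G_T)$, and take $N$ and a tight strategy from Theorem~\ref{thm:game} for $G_T$. Play this strategy in $G$, with credit $y$ in $T$ and $N+b$ outside $T$. If $\top$ is reached, the levels outside $T$ are at least $b$. By the first case, the current configuration then dominates one of norm at most $b$ that has a tight strategy, and Player~1 switches to that strategy. The result is almost-surely winning. It is tight because it switches at most once, to one of finitely many tight strategies.

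So $X_T$ agrees with $Z(G_T)$ on the box, and $(*)$ holds with $b_k=N+b$, taking the largest $N$ over all $T$ of size $k$. Both $b_k$ and the cost of this stage are elementary in $|G|+b_{k-1}$. After $d$ stages, $(*)$ shows that the minimal elements of $X_{[d]}$ have norm at most $b_d\le\exp_{O(d)}(|G|)$ and have tight strategies. We find them by enumeration.
\end{proof}

\section{Relating Limit-Sure and Almost-Sure Winning}\label{sec:ls}

\begin{theorem}\label{thm:ls}
The minimal limit-surely winning configurations of a stochastic game $G$ can be computed in time $\exp_{O(d^2)}(|G|)$.
\end{theorem}

We argue by induction on the set of counters that have been made arbitrarily large. For $J\subseteq[d]$, $I=[d]\setminus J$ and $y\in\Z^I$, let
\[
\val_J(s,y)=\lim_{K\to\infty}\val(s,(y,K\one)),\qquad U_J=\{(s,y)\in S\times\N^I\mid\val_J(s,y)=1\}.
\]
The limit is monotone. Each $U_J$ is upward closed, and $U_\emptyset$ is the set we want. If $(s,y)\in U_J$ and $i\in I$, then $(s,y|_{I\setminus\{i\}})\in U_{J\cup\{i\}}$.

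Define a game $G_J$ of dimension $d$ as follows. Increase all priorities of $G$ by $2$. For each state $s$, add a state $\hat s$ of Player~1 and redirect the edges entering $s$ to $\hat s$. In $\hat s$, she has three kinds of moves.
\begin{itemize}
\item \emph{Continue:} go to $s$ with weight $0$.
\item \emph{Borrow} in $j\in J$: take a self-loop of weight $\one_j$ and priority $1$.
\item \emph{Save} in $i\in I$: choose a minimal element $(s,m)$ of $U_{J\cup\{i\}}$ and return to $\hat s$ in two steps, of weights $-m-\one_i$ and $m$. Here $m$ is padded with zeros. The second step has priority $0$.
\end{itemize}
The new actions whose priority is not specified get the largest of the increased priorities. A path of $G_J$ thus satisfies the parity condition exactly when it saves infinitely often, or it borrows finitely often and its original actions satisfy the parity condition of $G$.

\begin{lemma}\label{lem:ls}
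We have $(s,y)\in U_J$ if and only if $(\hat s,(y,0))$ is almost-surely winning in $G_J$.
\end{lemma}

\begin{proof}
(1) Suppose that $(\hat s,(y,0))$ is almost-surely winning, and let $\varepsilon>0$. Choose $K\ge1$ such that $\val(q,(m,K\one))>1-\varepsilon$ for all $i\in I$ and all minimal $(q,m)\in U_{J\cup\{i\}}$. Fix a tight strategy for each minimal almost-surely winning configuration of $G_J$, by Theorem~\ref{thm:as}. Choose $K'$ such that each of them, against every opponent, borrows $K'$ times before completing a save with probability at most $\varepsilon/(dK)$.

In $G$, Player~1 starts with credit $y$ in $I$ and $K+dKK'$ in $J$. She simulates $G_J$, performing the new moves only in the simulation. At the start and after each save, she picks a minimal winning configuration below the simulated one and follows its tight strategy. She stops simulating when she has saved $K$ times in the same coordinate. At most $dK$ strategies are started, so with probability at least $1-\varepsilon$ she borrows at most $dKK'$ times. In that event, the real levels exceed the simulated ones by at least $K$ in $J$, and by the number of saves in each $i\in I$.

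If the simulation never stops, there are finitely many saves, so almost surely the real path satisfies the parity condition. If it stops after a save in $i$ that used $(q,m)$, the real configuration dominates $(q,(m,K\one))$. From there she wins with probability at least $1-\varepsilon$. Hence $\val_J(s,y)\ge1-2\varepsilon$.

(2) For the converse, it suffices to treat the minimal elements of $U_J$. Passing to the limit in the one-step equations of $\val$ shows that, for $y\ge0$, the number $\val_J(s,y)$ is the maximum (if $s\in S_1$) or minimum (if $s\in S_2$) of
\begin{equation}\label{eq:step}
\sum_{e\in E(a)}\PP(e)\,\val_J(\tgt(e),y+w(e)|_I)
\end{equation}
over the actions $a$ at $s$. Call $a$ \emph{safe} at $(s,y)$ if all its edges lead to $U_J$. In $U_J$, Player~1 always has a safe action, and all actions of Player~2 are safe.

Let $H$ be the finite game on the minimal elements of $U_J$ that has the safe actions. An edge leading to $c\in U_J$ is redirected to a fixed minimal element $c'\le c$, and is called \emph{lossy} if $c'\ne c$. Let $\Phi$ be the prefix-independent objective requiring that the parity condition of $G$ holds and that the accumulated weights in $J$ are bounded from below. We claim that, from every state of $H$, Player~1 can almost surely achieve
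\begin{equation}\label{eq:goal}
\text{infinitely many lossy edges, or }\Phi .
\end{equation}

The claim implies the lemma. In $G_J$, she follows her strategy for $H$. After a lossy edge she saves the difference $c-c'$, one unit at a time. These saves are possible since $c'\in U_J$. Before continuing, she borrows until all levels in $J$ are at least $W$. No level becomes negative, and on paths in $\Phi$ she borrows finitely often.

To prove the claim, say that an action \emph{stays in} a set $L$ of states of $H$ if all its edges are non-lossy and lead to $L$. Let $L$ be the largest set in which all actions of Player~1 stay, and in which each state of Player~2 has an action that stays. Let $H_L$ be the game on $L$ with the actions that stay. Outside $L$, the usual attractor strategy of Player~1 forces a lossy edge within $|H|$ steps, with probability bounded away from $0$.

We show that $\Phi$ has value $1$ at every state $(s,y)$ of $H_L$. As $H$ is finite, there is $\delta>0$ such that \eqref{eq:step} is less than $1-\delta$ for every unsafe action at a state of $H$. Let $\sigma$ win in $G$ from $(s,(y,K\one))$, for a suitable $K$, with probability at least $1-\varepsilon$ against every opponent. Paths of $H_L$ are paths of $G$ whose levels in $I$ are recorded exactly. So any strategy $\tau$ in $H_L$ can be played against $\sigma$ until $\sigma$ chooses an unsafe action. From then on, since $\val\le\val_J$, Player~2 can reply so that $\sigma$ loses with conditional probability at least $\delta$. An unsafe action therefore occurs with probability at most $\varepsilon/\delta$. Modify $\sigma$ to play arbitrary safe actions from that point on. It then achieves $\Phi$ in $H_L$ with probability at least $1-\varepsilon-\varepsilon/\delta$. The value is thus $1$, and Proposition~\ref{prop:gh} gives almost-surely winning strategies for $\Phi$ in $H_L$.

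In $H$, Player~1 uses the attractor strategy outside $L$. Inside $L$ she uses an almost-surely winning strategy of $H_L$, started afresh after each step that is not a step of $H_L$. Each such step produces a lossy edge within $|H|+1$ steps with probability bounded away from $0$. If there are infinitely many such steps, there are almost surely infinitely many lossy edges. If there are finitely many, the last strategy started achieves $\Phi$ almost surely. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ls}]
Treat the sets $J$ by decreasing size, starting with $J=[d]$, where $G_J$ has no save moves. The game $G_J$ is built from the minimal elements of the sets $U_{J\cup\{i\}}$. Lemma~\ref{lem:ls} and Theorem~\ref{thm:as} then give the minimal elements of $U_J$. There are $d+1$ stages, and each adds $O(d)$ exponentials.
\end{proof}

\section{Hardness}\label{sec:hard}

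\begin{theorem}\label{thm:hard}
In MDPs, the limit-sure problem is \Tower-hard for B\"uchi conditions, and the almost-sure problem is \Tower-hard for co-B\"uchi conditions. This holds for credit $0$, even if all random choices are fair coins of weight $0$.
\end{theorem}

Let $N_1=2$ and $N_{i+1}=2^{N_i}$. Given a deterministic two-counter machine and $n\ge1$ in unary, it is \Tower-hard to decide whether the machine halts within $N_n$ steps from zero counters~\cite{Sch16}. We reduce from this problem.

The MDP is described by a program over counters that start at $0$. In the statement \textbf{loop}~$\{P\}$, Player~1 repeatedly chooses between executing $P$ and leaving. One counter $z$ serves as a purse. Every decrement of another counter is placed on a deterministic action that Player~1 may decline. We can thus restrict attention to \emph{legal} strategies, which keep those counters non-negative.

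\paragraph{Initialization}
The program sets $u_1$ to $2$. Then, for $i=1,\ldots,n-1$, it runs
\[
\inc{u_{i+1}};\ \textbf{loop}\ \{\dec{u_i};\ \inc{r_i};\ \textbf{loop}\ \{\dec{u_{i+1}};\ \inc{t_i};\ \inc{t_i}\};\ \textbf{loop}\ \{\dec{t_i};\ \inc{u_{i+1}}\}\}.
\]
It finishes with \textbf{loop}~$\{\dec{u_n};\ \inc{r_n};\ \inc{\bar c_1};\ \inc{\bar c_2}\}$. Each outer iteration at most doubles $u_{i+1}+t_i$. We thus obtain $r_i\le N_i$ and $\bar c_j\le N_n$, with equality if all loops run as long as possible. The rest of the program only moves units between $r_i$ and $\bar r_i$, or between $c_j$ and $\bar c_j$, and updates $z$. Hence
\[
r_i+\bar r_i\le N_i\quad(1\le i\le n),\qquad c_j+\bar c_j\le N_n\quad(j=1,2).
\]

\paragraph{Small payments}
Let $\eta_0=1$ and $\eta_i=\eta_{i-1}/N_i$. For $\theta=\pm1$, we define procedures $\Pay_i(\theta)$ of \emph{nominal value} $\theta\eta_i$. The procedure $\Pay_0(\theta)$ adds $\theta$ to $z$. The procedure $\Pay_1(\theta)$ tosses a coin and calls $\Pay_0(\theta)$ on heads. For $1\le i<n$, the procedure $\Pay_{i+1}(\theta)$ is:
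\begin{quote}
\textbf{loop} $\{\dec{r_i};\ \inc{\bar r_i};\ \text{toss a coin};\ \Pay_i(+1)\}$;\\
\textbf{loop} $\{\dec{\bar r_i};\ \inc{r_i}\}$;\\
$\Pay_{i-1}(-1)$;\\
if the toss in the first line never gave tails, $\Pay_i(\theta)$.
\end{quote}
The call stack and one Boolean per call are stored in the state, which takes $2^{O(n)}$ states.

\begin{lemma}\label{lem:pay}
Under a legal strategy and after any history, the expected change of $z$ during a call of $\Pay_i(\theta)$ is at most $\theta\eta_i$. Equality holds if $r_k=N_k$ for all $k<i$ at the start and all loops run as long as possible. In that case these counters are restored.
\end{lemma}

\begin{proof}
This is clear for $i\le1$. In $\Pay_{i+1}(\theta)$, let $m\le N_i$ be the number of iterations of the first loop, and let $F\in\{0,1\}$ indicate that its $m$ coins are all heads. The number of subcalls is bounded. By induction and conditioning at the start of each subcall, the expected change is at most the expected sum of their nominal values, which is
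\[
\eta_i\,\E[m-N_i+\theta F].
\]
Draw $N_i$ coins for this loop in advance, and let $F^*$ indicate that all of them are heads. Then $m-N_i+\theta F\le\theta F^*$. Indeed, the two sides are equal if $m=N_i$. If $m<N_i$, the left side is at most $0$ for $\theta=1$ and at most $-1$ for $\theta=-1$. Finally, $\eta_i\E[\theta F^*]=\theta\eta_i2^{-N_i}=\theta\eta_{i+1}$. Under the stated conditions all these bounds are equalities.
\end{proof}

\paragraph{Rounds}
A \emph{zero test} of $c_j$ is the code
\begin{quote}
\textbf{loop} $\{\dec{\bar c_j};\ \inc{c_j};\ \Pay_n(+1)\}$; $\Pay_{n-1}(-1)$;\\
\textbf{loop} $\{\dec{c_j};\ \inc{\bar c_j};\ \Pay_n(+1)\}$; $\Pay_{n-1}(-1)$.
\end{quote}
It is \emph{complete} if both loops run $N_n$ times. This is possible exactly when $(c_j,\bar c_j)=(0,N_n)$, and it restores these values. The nominal values of its calls sum to $0$ if it is complete, and to at most $-\eta_n$ otherwise.

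After the initialization, the program repeats the following \emph{round} forever.
\begin{enumerate}
\item Run zero tests of $c_1$ and $c_2$.
\item Simulate the machine from its first instruction until it halts. Each step moves a unit from $r_n$ to $\bar r_n$. An increment moves a unit from $\bar c_j$ to $c_j$. At a conditional decrement, Player~1 either moves a unit from $c_j$ to $\bar c_j$, or runs a zero test and takes the zero branch. Instead of any step she may \emph{abort}, which calls $\Pay_n(-1)$ and ends the simulation.
\item Run loops that move units from $\bar r_n$ to $r_n$ and from each $c_j$ to $\bar c_j$.
\item Toss a coin, and call $\Pay_n(+1)$ on heads.
\end{enumerate}
Under legal strategies, the length of a round is bounded.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that the machine halts within $N_n$ steps. Let Player~1 simulate it correctly and run all the above loops as long as possible. By Lemma~\ref{lem:pay}, the changes of $z$ in the rounds have mean $\eta_n/2$. They are bounded, independent and identically distributed, so the total payment tends to $+\infty$ almost surely. In particular, its minimum over time is almost surely finite.

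Suppose that the machine does not halt within $N_n$ steps. A round with no abort and only complete tests would be a correct halting computation of at most $N_n$ steps. So every round has an abort or an incomplete test. Under any legal strategy and given the past, the expected change of $z$ in a round is then at most $-\eta_n+\eta_n/2$. By Azuma's inequality and the Borel--Cantelli lemma, the total payment tends to $-\infty$ almost surely.

For the B\"uchi case, insert \textbf{loop}~$\{\inc z\}$ before the first round. Give priority $0$ to an action that ends each round, and priority $1$ to all others. The value is $1$ if the machine halts in time, since Player~1 can fill the purse as much as she likes. Otherwise it is $0$.

For the co-B\"uchi case, instead offer an optional action $\inc z$ of priority $1$ before each decrement of $z$. All other actions have priority $2$. If the machine halts in time, Player~1 uses this action exactly when $z=0$. Almost surely she does so finitely often, and wins. Otherwise, almost surely finitely many uses do not keep $z$ non-negative, and the value is $0$.

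Both MDPs are constructed in exponential time.
\end{proof}

In the \emph{1-VASS-MDPs} of~\cite{ACMSS16}, only the controller changes the counters, and transitions that would make a counter negative are disabled. For B\"uchi objectives, disabling such a transition and losing when it is taken give the same value, because deadlocked paths are losing. These systems are thus a special case of our MDPs, and they include those of Theorem~\ref{thm:hard}. With Theorems~\ref{thm:as} and~\ref{thm:ls}, we obtain the following.

\begin{corollary}\label{cor:complete}
The almost-sure and limit-sure problems for multi-energy parity objectives are \Tower-complete, both in MDPs and in stochastic games. The limit-sure repeated reachability problem for 1-VASS-MDPs is decidable and \Tower-complete.
\end{corollary}

\section{Conclusion}\label{sec:concl}

We have shown how to decide almost-sure and limit-sure winning for parity conditions under any number of energy constraints. In the components where winning paths end, the bounded counters face chance as an adversary, as windows do in~\cite{BGR18}, while the other counters only need a positive drift. Table~\ref{tab} collects the resulting bounds.

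\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Problem & Time, in stochastic games & Hardness, in MDPs\\\hline
Almost-sure & $\exp_{O(d)}(|G|)$ & \Tower, for co-B\"uchi\\
Limit-sure & $\exp_{O(d^2)}(|G|)$ & \Tower, for B\"uchi\\\hline
\end{tabular}
\caption{Computing the minimal winning configurations, and hardness of the decision problems.}\label{tab}
\end{table}

For each fixed $d$ both problems are elementary. We have not tried to minimize the height of the towers, and the exact complexity in a fixed dimension $d\ge2$ is not determined here.

\begin{thebibliography}{99}\small

\bibitem{ACMSS16} P.~A. Abdulla, R.~Ciobanu, R.~Mayr, A.~Sangnier, and J.~Sproston. Qualitative analysis of VASS-induced MDPs. In \emph{FoSSaCS}, 2016. arXiv:1512.08824.

\bibitem{AMSS13} P.~A. Abdulla, R.~Mayr, A.~Sangnier, and J.~Sproston. Solving parity games on integer vectors. In \emph{CONCUR}, 2013.

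\bibitem{Ajd25} M.~Ajdar\'ow. Efficient analysis of polynomial asymptotic estimates for VASS MDPs. arXiv:2503.05006, 2025.

\bibitem{BGR18} B.~Bordais, S.~Guha, and J.-F. Raskin. Expected window mean-payoff. arXiv:1812.09298, 2018.

\bibitem{BCKNV19} T.~Br\'azdil, K.~Chatterjee, A.~Ku\v{c}era, P.~Novotn\'y, and D.~Velan. Deciding fast termination for probabilistic VASS with nondeterminism. In \emph{ATVA}, 2019. arXiv:1907.11010.

\bibitem{BJK10} T.~Br\'azdil, P.~Jan\v{c}ar, and A.~Ku\v{c}era. Reachability games on extended vector addition systems with states. In \emph{ICALP}, 2010.

\bibitem{BKKNK14} T.~Br\'azdil, S.~Kiefer, A.~Ku\v{c}era, P.~Novotn\'y, and J.-P. Katoen. Zero-reachability in probabilistic multi-counter automata. In \emph{CSL-LICS}, 2014.

\bibitem{BDOR20} T.~Brihaye, F.~Delgrange, Y.~Oualhadj, and M.~Randour. Life is random, time is not: Markov decision processes with window objectives. \emph{Logical Methods in Computer Science}, 16(4), 2020.

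\bibitem{CD11} K.~Chatterjee and L.~Doyen. Energy and mean-payoff parity Markov decision processes. In \emph{MFCS}, 2011.

\bibitem{CDHR10} K.~Chatterjee, L.~Doyen, T.~A. Henzinger, and J.-F. Raskin. Generalized mean-payoff and energy games. In \emph{FSTTCS}, 2010.

\bibitem{CRR14} K.~Chatterjee, M.~Randour, and J.-F. Raskin. Strategy synthesis for multi-dimensional quantitative objectives. \emph{Acta Informatica}, 51, 2014. arXiv:1201.5073.

\bibitem{CJLS17} T.~Colcombet, M.~Jurdzi\'nski, R.~Lazi\'c, and S.~Schmitz. Perfect half space games. In \emph{LICS}, 2017.

\bibitem{CLLLM19} W.~Czerwi\'nski, S.~Lasota, R.~Lazi\'c, J.~Leroux, and F.~Mazowiecki. The reachability problem for Petri nets is not elementary. In \emph{STOC}, 2019.

\bibitem{Fre81} R.~Freivalds. Probabilistic two-way machines. In \emph{MFCS}, 1981.

\bibitem{GH10} H.~Gimbert and F.~Horn. Solving simple stochastic tail games. In \emph{SODA}, 2010.

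\bibitem{GK23} H.~Gimbert and E.~Kelmendi. Submixing and shift-invariant stochastic games. \emph{International Journal of Game Theory}, 52, 2023.

\bibitem{Lip76} R.~J. Lipton. The reachability problem requires exponential space. Technical Report 62, Yale University, 1976.

\bibitem{MSTW17} R.~Mayr, S.~Schewe, P.~Totzke, and D.~Wojtczak. MDPs with energy-parity objectives. In \emph{LICS}, 2017. arXiv:1701.02546.

\bibitem{MSTW21} R.~Mayr, S.~Schewe, P.~Totzke, and D.~Wojtczak. Simple stochastic games with almost-sure energy-parity objectives are in NP and coNP. In \emph{FoSSaCS}, 2021. arXiv:2101.06989.

\bibitem{Rac78} C.~Rackoff. The covering and boundedness problems for vector addition systems. \emph{Theoretical Computer Science}, 6, 1978.

\bibitem{Sch16} S.~Schmitz. Complexity hierarchies beyond Elementary. \emph{ACM Transactions on Computation Theory}, 8(1), 2016.

\end{thebibliography}

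\appendix
\section{Short Sums in a Lattice}

The proof of Lemma~\ref{lem:good} uses the following fact with $\ell=2\|C_0\|+1$.

\begin{lemma}\label{lem:lattice}
Let $\Delta\subseteq\Z^d$ satisfy $0\in\Delta=-\Delta$, and let its elements have norm at most $\ell\ge1$. Put $Q=(2d\ell+1)^d$. Every $u$ in the group $L$ generated by $\Delta$ is a sum of at most $Q+d\cdot d!\,\ell^{d}(\|u\|+Q\ell)$ elements of $\Delta$.
\end{lemma}

\begin{proof}
Choose $g_1,\ldots,g_r\in\Delta$ that form a basis of the real span of $\Delta$, and let $L'$ be the group they generate. Every coset of $L'$ in $L$ contains an integer vector $\sum_i\alpha_ig_i$ with $0\le\alpha_i<1$. Its norm is at most $d\ell$, so $|L/L'|\le Q$.

The Cayley graph of $L/L'$ with respect to $\Delta$ is connected. Hence $u=u'+u''$, where $u'$ is a sum of at most $Q$ elements of $\Delta$ and $u''\in L'$. We have $\|u''\|\le\|u\|+Q\ell$. Apply Cramer's rule to a non-singular $r\times r$ submatrix of $(g_1,\ldots,g_r)$. The integer coefficients of $u''$ in this basis have absolute value at most $d!\,\ell^d\|u''\|$. Since $\Delta=-\Delta$, the bound follows.
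\end{proof}

\end{document}
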